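\documentclass[twocolumn,prl,amsmath,amssymb]{revtex4}
\newcommand{\lip}[1]{\|#1\|_{\rm Lip}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cM}{\mathcal{M}}
\begin{document}
\title{Stacks of Spatially Dispersive Media make a Lens\\
whose Resolution is Independent of its Working Distance.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\noaffiliation

\begin{abstract}
Wavenumber-dependence of the constitutive relations on a microscopic
length $a$ is known to cut off the image formed by a loss-free
negative-index slab at a wavenumber of order $\ell^{-1}\ln(\ell/a)$,
where $\ell$ is the working distance. It is shown that the best cutoff
obtainable by stacking equally imperfect layers of five suitable
materials is of order $1/a$, however large $\ell$ is. Below a fixed
fraction of $1/a$, both polarizations can be imaged with any prescribed
accuracy, using a number of layers polynomial in $\ell/a$. Above a fixed
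multiple of $1/a$, no stack amplifies evanescent waves.
\end{abstract}

\maketitle

A flat slab with $\epsilon=\mu=-1$ refocuses light rays, as Veselago
\cite{veselago} observed, and Pendry \cite{pendry} showed that if its
response is local it also restores evanescent waves. Such a slab acts
like a layer of vacuum of negative thickness. It cancels the gap
$\ell_1$ between the object and the lens together with the gap $\ell_2$
between the lens and the image. I will call $\ell=\ell_1+\ell_2$ the
{\it working distance}.

Haldane \cite{haldane} traced this ``perfect image'' to surface
polaritons that remain resonant with the illumination at arbitrarily
large surface wavenumber $k$. He argued that the structure of any real
medium, on some microscopic length $a$, must spoil the resonance and
cut off the image at a wavenumber $K$, whose value he left open.

One might hope that $K\sim 1/a$, but later calculations were much less
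encouraging. Smith {\it et al.} \cite{smith} found that the resolution
improves only logarithmically as the imperfections of the slab are
reduced. For surface layers or spatial dispersion \cite{bratkovsky},
the result is
\begin{equation}
K\sim \ell^{-1}\ln(\ell/a),
\label{loglaw}
\end{equation}
and a discrete mesh gives a similar logarithm \cite{koschny}. Spatial
dispersion has accordingly been regarded as a fundamental limitation,
which would survive the removal of absorption \cite{larkin,ruppin}.
Layered lenses have been used to reduce the effect of absorption
\cite{ramakrishna}, and have been studied with nonlocal response
\cite{yan}; a recent analysis finds unlimited resolution for local,
exactly matched layers \cite{xiao}. I know of no construction from
nonlocal layers that prevents $K$ from vanishing as $\ell$ grows.

In this Letter, I show that (\ref{loglaw}) is not fundamental. I keep
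the setting of Ref.~\onlinecite{haldane}: a single frequency, loss-free
media, and the full Maxwell equations. If the lens may be any stack of
layers of a few given nonlocal materials, the optimal $K$ is bounded
above and below by multiples of $1/a$ that are {\it independent of
$\ell$ and of the accuracy demanded}. No particular model of the
nonlocality is needed.

Let the speed of light be unity, let the layers be normal to $z$, and
let the fields vary as $\exp i(kx-\omega t)$. Choose a reference
wavenumber $q\ge\omega$, and write $w=k^2/q^2$ and $\rho=\omega/q$. The
tangential fields are $(u,v)=(H^y,i\omega E^x/q)$ for P-polarization,
and $(u,v)=(E^y,-i\omega H^x/q)$ for S-polarization. I treat both at
once by using pairs $(M_P,M_S)$ of $2\times2$ matrices; $|M|$ denotes
the larger of the two operator norms. In a local medium, Maxwell's
equations state that $\partial_z$ acts on the column $(u,v)$ as $qG$,
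where
\begin{eqnarray}
&&G=\epsilon A_1+\mu A_2+\epsilon^{-1}A_3+\mu^{-1}A_4,\\
&&A_1=(\sigma_+,-\rho^2\sigma_-),\quad A_3=(w\sigma_-,0),\nonumber\\
&&A_2=(-\rho^2\sigma_-,\sigma_+),\quad A_4=(0,w\sigma_-).\nonumber
\end{eqnarray}
Here $\sigma_\pm=(\sigma_x\pm i\sigma_y)/2$. The vacuum has
$G_0=\sigma_++(w-\rho^2)\sigma_-$ for both polarizations.

The actual layers are taken to be loss-free, reciprocal, laterally
uniform, and symmetric under rotations about $z$, reflections in
vertical planes, and reflection in their midplane. They interact only
through the electromagnetic field. A layer of thickness $h$ then has a
pair of transfer matrices $M(h)$, which are real for real $w$, with
unit determinant and equal diagonal entries. At normal incidence the
two polarizations are related by a rotation, so
\begin{equation}
M_S=QM_PQ^{-1}\ \mbox{ at }w=0,\quad Q=\sigma_+-\rho^2\sigma_- .
\label{glue}
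\end{equation}

Suppose that finitely many materials are available, with
long-wavelength parameters $(\epsilon_i,\mu_i)$ at the frequency
$\omega<1/a$. I make three assumptions, in which $b\ge1$ is a constant.

(i) {\it The local description is correct to first order in $a$.} If
$q\ge\omega$ and $a\le h\le 1/(bq)$, then $M(h)$ is analytic in the
complex disc $|w|\le1$, where $\Delta M=M(h)-e^{qhG}$ obeys
\begin{equation}
|\Delta M|+h|\partial_h\Delta M|\le bqa .
\label{near}
\end{equation}

(ii) {\it The response is ordinary at large wavenumber.} For real
$k\ge b/a$, ${\rm Re}(u^*v)$ does not decrease across a layer of any
thickness, just as in vacuum.

(iii) {\it The materials are sufficiently varied.} Every vector in
$\mathbb{R}^4$ is a non-negative combination of the vectors
$(\epsilon_i,\mu_i,1/\epsilon_i,1/\mu_i)$.

Five materials suffice for (iii). One example is a left-handed medium
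with $(\epsilon,\mu)=(-2,-2)$, together with the ordinary media
$(1,2)$, $(4,2)$, $(2,1)$ and $(2,4)$. Another is the vacuum, together
with the four detuned Pendry media $(-\alpha^{\pm1},-1)$ and
$(-1,-\alpha^{\pm1})$, for any positive $\alpha\ne1$. In each case the
last four vectors are linearly independent, and their sum is a negative
multiple of the first.

Let $\kappa=(k^2-\omega^2)^{1/2}$, with $\kappa=-i|\kappa|$ for
propagating waves. An incident wave of unit amplitude in the object
plane produces a reflected amplitude $r$ there, and an amplitude $T$ in
the image plane. If $\cM$ is the transfer matrix between these planes,
\begin{eqnarray}
2/T&=&\cM_{22}+\cM_{11}+(\kappa/q)\cM_{12}+(q/\kappa)\cM_{21},
\nonumber\\
2r/T&=&\cM_{22}-\cM_{11}+(\kappa/q)\cM_{12}-(q/\kappa)\cM_{21}.\qquad
\label{Tr}
\end{eqnarray}

The result can now be stated. {\it There are positive constants
$c_1<1$, $c_2$ and $p$, depending only on $b$ and the
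$(\epsilon_i,\mu_i)$, with the following property. If
$\omega a\le c_1$, then for every $\ell\ge a$ and $0<\delta\le1/2$
there is a stack of at most $c_2[\ell/a+\ln(1/\delta)]^p$ layers for
which
\begin{equation}
|T-1|\le\delta,\quad |r|\le\delta,\qquad 0\le k\le c_1/a,
\label{lower}
\end{equation}
for both polarizations and every division of $\ell$ into $\ell_1$ and
$\ell_2$. On the other hand, every stack has}
\begin{equation}
|T|\le e^{-\kappa\ell},\qquad k\ge b/a .
\label{upper}
\end{equation}
Define $K$ as the supremum, over all stacks, of the wavenumber up to
which $|T-1|\le\delta$. It follows that
\begin{equation}
c_1/a\le K\le 2b/a .
\label{main}
\end{equation}

The bound (\ref{upper}) is a precise form of Haldane's cutoff, and is
immediate. Let $r_0$ and $t=Te^{\kappa\ell}$ be the reflection and
transmission amplitudes referred to the faces of the stack. Then
${\rm Re}(u^*v)$ equals $-(\kappa/q)(1-|r_0|^2)$ at the front face and
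$-(\kappa/q)|t|^2$ at the back face. By (ii), $|t|^2+|r_0|^2\le1$.

Before proving (\ref{lower}), it is useful to check (i) and (ii) in
the standard ``hydrodynamic'' model \cite{ruppin}, and to see how
(\ref{loglaw}) arises there. For $\epsilon<0$ or $\epsilon\ge1$, let
the polarization obey
\begin{equation}
{\mathbf P}-\epsilon a^2\nabla(\nabla\cdot{\mathbf P})
=(\epsilon-1){\mathbf E},
\end{equation}
with $P^z=0$ on the faces. Let the magnetization obey the same law with
$\mu$ and ${\mathbf H}$; by duality, only P-polarization need be
considered. The transverse wave has decay constant
$\kappa_T=(k^2-\epsilon\mu\omega^2)^{1/2}$. It is accompanied by a
longitudinal field $\nabla\phi$ with $\kappa_L=(k^2+a^{-2})^{1/2}$. On
the faces, $\partial_z\phi=-(1-1/\epsilon)ku/\omega$ and
$qv=\partial_zu/\epsilon-\omega k\phi$. For solutions with $u$ even
$(+)$ or odd $(-)$ about the midplane, the ratio $qv/u$ on the right
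face is therefore
\begin{equation}
Z_\pm=\frac{f_\pm(\kappa_T)}{\epsilon}
+\Big(1-\frac1\epsilon\Big)\frac{k^2}{\kappa_L^2}f_\pm(\kappa_L),
\label{Z}
\end{equation}
where $f_\pm(y)=y[\tanh(yh/2)]^{\pm1}$. With $x_+=Z_+/q$ and
$x_-=q/Z_-$,
\begin{equation}
M_P=\frac{1+x_+x_-+2x_-\sigma_++2x_+\sigma_-}{1-x_+x_-}.
\end{equation}
The first term of (\ref{Z}) is the local result, and gives
$x_\pm=O(qh)$ when $|w|\le1$ and $qh$ is small. Since
$\kappa_La\simeq1$ and $h\ge a$, the second term changes $x_\pm$ and
$h\partial_hx_\pm$ by $O(qa)$. This gives (i), for large enough $b$.

For real $y>0$, $|d\ln f_\pm/d\ln y|\le2$. Hence at large $ka$,
$Z_\pm=f_\pm(k)[1+O(1/k^2a^2)]$ is positive, uniformly in $h$. The
increase of ${\rm Re}(u^*v)$ across the layer is
$2(Z_+|u_+|^2+Z_-|u_-|^2)/q$, where $u_\pm$ are the even and odd parts
of $u$ on the right face. This gives (ii).

For a single slab with $\epsilon=\mu=-1$, $h=\ell\gg a$ and $ka\ll1$,
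(\ref{Z}) describes an ideal lens with an extra jump $2\kappa\xi u$ in
$qv$ at each face, where $\xi\simeq k^2a/\kappa$. Summing the
reflections between the faces gives
\begin{equation}
1/T=(1+\xi)^2-\xi^2e^{2\kappa\ell}.
\label{slab}
\end{equation}
A surface mode comes into resonance when $\xi e^{\kappa\ell}\simeq1$,
which is (\ref{loglaw}). A coating that reduced $\xi$ to order $(ka)^n$
would only multiply the logarithm by $n$. To reach $K\sim1/a$ in this
way, the error must be canceled to an order that grows with $\ell/a$,
{\it while the range of $k$ in which the expansion is useful stays
fixed}.

I now turn to the proof of (\ref{lower}). Its ingredients come from
other fields. Cancellation of systematic errors to arbitrary order is
familiar from composite pulses in magnetic resonance \cite{brown}, as is
the use of commutators to generate polynomials in a parameter
\cite{li}. The recursive use of approximate building blocks follows the
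Solovay-Kitaev algorithm \cite{dawson,bouland}, and paying for accuracy
with a summable loss of analyticity domain is Kolmogorov's device
\cite{kolmogorov}. The step introduced here doubles the degree $J$ of
the polynomials in $w$ that can be controlled, with no increase in the
error, and shrinks the domain by a fraction that is only $O(1/J)$.

For a pair of matrix power series $F=\sum_jF_jw^j$, define
$\|F\|_s=\sum_j|F_j|s^j$. This is a Banach-algebra norm, and it bounds
$|F(w)|$ for $|w|\le s$. For $s'<s$,
\begin{eqnarray}
\|F\|_{s}&\le&(s/s')^n\|F\|_{s'}\quad\mbox{if $\deg F\le n$},
\label{grow}\\
\|F\|_{s'}&\le&(s'/s)^n\|F\|_{s}\quad\mbox{if $w^n$ divides $F$}.
\label{shrink}
\end{eqnarray}
Let $\cX$ be the space of real series with zero diagonal entries that
obey (\ref{glue}); the last condition says that the constant term is a
combination of $A_1$ and $A_2$. Let $\cX_J$ consist of its polynomials
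of degree at most $J$. For a series-valued function $F(X)$ on a ball in
$\cX_J$, let $\lip{F}$ be the sum of its supremum and its Lipschitz
constant, both measured with $\|\cdot\|_s$. This norm is also
submultiplicative.

By a ``$(J,s)$ {\it kit}'', with $J\ge1$, I mean a family of stacks,
one for each $X\in\cX_J$ with $\|X\|_s\le1$, whose transfer matrices
$W(X)$ satisfy
\begin{equation}
\lip{W(X)-e^X}\le\eta .
\label{kit}
\end{equation}
Here $\eta$ is an absolute constant, to be fixed shortly. The {\it
size} of the kit is the largest number of layers in any member.

I will use the standard product formulas
\begin{eqnarray}
e^{Y+Z}&=&\lim_{\nu\to\infty}(e^{Y/\nu}e^{Z/\nu})^\nu,\nonumber\\
e^{[Y,Z]}&=&\lim_{\nu\to\infty}
(e^{Y/\nu}e^{Z/\nu}e^{-Y/\nu}e^{-Z/\nu})^{\nu^2}.\quad
\label{trotter}
\end{eqnarray}
They hold in any Banach algebra, with error bounds that depend only on
$\nu$ and the norms of $Y$ and $Z$. Consider a fixed real linear
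combination of elements $Y_1,\ldots,Y_n$ and their nested commutators.
By induction, its exponential is approximated to any given accuracy by
a fixed finite product of factors $\exp(\lambda Y_j)$, with real
$|\lambda|\le1$, uniformly over all $Y_j$ of bounded norm. Below, the
$Y_j$ are uniformly bounded affine functions of a parameter in a unit
ball. Applying the approximation on the complexified ball of radius 2,
and then Cauchy's estimate, shows that it also holds in the norm
$\lip{\cdot}$.

Suppose that a $(J,s)$ kit is given, with $\rho^2\le s$. The first step
is to control degree $4J$, though with poor accuracy. Put
$\zeta=(w/s)^J$, which has unit norm, and form
\begin{equation}
U=[A_1,(\zeta\sigma_-,0)]+[A_2,(0,\zeta\sigma_-)]
=\zeta(\sigma_z,\sigma_z).
\end{equation}
For off-diagonal $Y$, $[U,Y]=2\zeta\sigma_zY$. Any $Y\in\cX_{4J}$ splits
uniquely as $\sum_{j=0}^3\zeta^jY_j$, where $Y_j\in\cX_J$ and only $Y_0$
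has a constant term. The norms of the four pieces add up to $\|Y\|_s$.
Thus
\begin{equation}
Y=Y_0+\sum_{j=1}^3({\rm ad}\,U)^j\big((\sigma_z/2)^jY_j\big),
\label{split}
\end{equation}
where $({\rm ad}\,U)Z=[U,Z]$. For $\|Y\|_s\le1$, this expresses $Y$
through commutators of eight elements of the unit ball of $\cX_J$, by a
formula that is {\it independent of $J$, $s$ and $\rho$}.

Approximate $e^{Y/2}$ by a product of exponentials of multiples of these
elements, and replace each factor by the corresponding member of the
kit. The error in $\lip{\cdot}$ can be made as small as desired, by
first choosing the product and then choosing $\eta$. Now follow this
stack by its mirror image. Reversing the order of the layers maps a
transfer matrix $M$ to $\sigma_xM^{\rm T}\sigma_x$, which exchanges its
diagonal entries. This map is a linear isometry and fixes $e^{Y/2}$.
The doubled stack therefore has equal diagonal entries, and approximates
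$e^Y$.

If $\|Y\|_s\le1/4$, then $\|e^Y-1\|_s<0.3$. The power series for
$\ln M$ has bounded first and second derivatives on $\|M-1\|_s\le1/2$,
so the logarithm of the transfer matrix of the doubled stack is close to
$Y$ in $\lip{\cdot}$. This logarithm is traceless, has equal diagonal
entries, and inherits (\ref{glue}), so it lies in $\cX$. We can
therefore fix absolute constants $L$ and $\eta$ such that, for
$Y\in\cX_{4J}$ with $\|Y\|_s\le1/4$, a stack of $L$ members of the kit
and their mirror images has transfer matrix
\begin{equation}
e^{Y+F(Y)},\qquad F(Y)\in\cX,\quad\lip{F}\le1/8 .
\label{rough}
\end{equation}

The second step removes the low-order part of $F$ exactly. Let $\Pi$ be
the projection of $\cX$ onto $\cX_{4J}$ that replaces $w^j$ by
$\rho^{2(j-4J)}w^{4J}$ whenever $j>4J$. It has unit norm because
$\rho^2\le s$. Unlike simple truncation, it preserves the value of a
series at $w=\rho^2$, which will be needed at grazing incidence.

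Take $X\in\cX_{4J}$ with $\|X\|_s\le1/8$. The map
$Y\mapsto X-\Pi F(Y)$ sends the ball $\|Y\|_s\le1/4$ into itself, and
has Lipschitz constant at most $1/8$. It has a unique fixed point
$Y(X)$, whose Lipschitz constant is at most $8/7$. With this choice of
$Y$, (\ref{rough}) becomes
\begin{equation}
V(X)=e^{X+R(X)},\quad R(X)=(1-\Pi)F(Y(X)).
\label{exact}
\end{equation}
The remainder $R$ has norm at most $1/4$ and Lipschitz constant at most
$2/7$. It is {\it divisible by $w^{4J}$, and vanishes at $w=\rho^2$}.

The third step recovers the accuracy. Take an integer $m>8$, and shrink
the radius to
\begin{equation}
s'=s\,(8/m)^{1/(2J)}.
\label{radius}
\end{equation}
Let $X\in\cX_{2J}$ with $\|X\|_{s'}\le1$. By (\ref{grow}),
$\|X/m\|_s\le1/8$, so $V(X/m)$ is defined. A stack of $m$ copies of it
has transfer matrix
\begin{equation}
W'(X)=\exp\big(X+mR(X/m)\big).
\end{equation}
By (\ref{shrink}), passing from $s$ to $s'$ multiplies the norm of $R$
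by at most $(8/m)^2$. In the new norm, $mR(X/m)$ is therefore bounded by
$16/m$. Its Lipschitz constant is at most
$m(8/m)^2(2/7)(1/8)<3/m$. Hence
\begin{equation}
\lip{W'(X)-e^X}\le e^2(e^{19/m}-1).
\end{equation}
Fix the absolute constant $m$ so that this is at most $\eta$. Then {\it
a $(J,s)$ kit yields a $(2J,s')$ kit, whose size is at most $mL$ times
larger}.

To start the recursion, I construct a $(1,1/2)$ kit. Since
$[A_1,[A_1,A_3]]=(-2w\sigma_+,0)$ and
$[A_2,[A_2,A_4]]=(0,-2w\sigma_+)$, any $X\in\cX_1$ has the form
\begin{eqnarray}
X&=&\sum_{j=1}^4\beta_jA_j+[A_1,[A_1,\beta_5A_3]]\nonumber\\
&&{}+[A_2,[A_2,\beta_6A_4]].
\end{eqnarray}
The $\beta_j$ are linear in $X$, with $|\beta_j|\le2\|X\|_{1/2}$ for all
$\rho\le1$. By (\ref{trotter}), $e^X$ is approximated by a fixed product
of exponentials of elements of the span of $A_1,\ldots,A_4$, whose
coordinates are affine in $X$.

By (iii), the generators $G_i$ of the materials span this space. Writing
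$-\sum_iG_i$ as a non-negative combination of them gives a relation
$\sum_i\lambda_iG_i=0$ with every $\lambda_i>0$. After adding a large
multiple of this relation, each exponent takes the form
$\sum_i\tau_i(X)G_i$, with $\tau_i$ affine and
$1\le\tau_i\le\tau_{\max}$ on the unit ball. Replace its exponential by
$[\prod_i\exp(\tau_iG_i/\nu)]^\nu$, with a large $\nu\ge b\tau_{\max}$.
The result is a stack with a fixed number of {\it local} layers, of
positive thicknesses $h=\tau_i/(\nu q)\le1/(bq)$, which obeys
(\ref{kit}) with $\eta/2$ in place of $\eta$. All these choices depend
only on $b$ and the $(\epsilon_i,\mu_i)$.

Now put $q=c_0/a$, with $c_0\le1/\nu$ so that every $h\ge a$, and
substitute the actual layers. By (\ref{near}) and Cauchy's estimate for
Taylor coefficients, each factor changes by at most $2bc_0$ in
$\|\cdot\|_{1/2}$. The change has Lipschitz constant at most $2bc_0$ as
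a function of $\tau_i$. Since the number of factors is fixed, a
sufficiently small constant $c_0$ gives a $(1,1/2)$ kit. This is the
only place where the size of the nonlocal correction enters.

Set $c_1=c_0/\sqrt m$, so that $\omega a\le c_1$ means $\rho^2\le1/m$.
For $J=1,2,4,\ldots$, the exponents $1/(2J)$ in (\ref{radius}) sum to
one. The radius thus never falls below $4/m$, and the condition
$\rho^2\le s$ always holds. For every power of two $J$, there is
therefore a $(J,s)$ kit with $s\ge4/m$, of size $O(J^{\log_2(mL)})$.

The lens is now easily assembled. Let $n=\lceil16q\ell\rceil$ and
$X=-q\ell G_0/n$. As $\|G_0\|_s\le2$, (\ref{exact}) applies, and I take
$n$ copies of $V(X)$. The transfer matrix from the object plane to the
image plane is
\begin{equation}
\cM=e^{q\ell_2G_0}\,e^{-q\ell G_0+nR}\,e^{q\ell_1G_0}.
\end{equation}
On the disc $|w|\le2/m$, $|G_0|\le1$, and (\ref{shrink}) gives
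$|R|\le16^{-J}/4$. Hence
\begin{equation}
|\cM-1|\le e^{2q\ell}\big[\exp(16^{-J}n/4)-1\big]\equiv\delta' .
\end{equation}
Also $\cM=1$ at $w=\rho^2$, where $R$ vanishes. On the edge of the disc,
$|w-\rho^2|\ge1/m$. The maximum principle, applied to
$(\cM-1)/(w-\rho^2)$, then gives $|\cM-1|\le m\delta'|\kappa/q|^2$
throughout the disc. By (\ref{Tr}), both $|1/T-1|$ and $|r/T|$ are at
most $2m\delta'$, even at grazing incidence.

Choose the smallest $J$ for which $4m\delta'\le\delta$. Then
(\ref{lower}) holds, since $k\le c_1/a$ means $w\le1/m$. This $J$ is
$O(\ell/a+\ln(1/\delta))$, and $n=O(\ell/a)$, so the number of layers is
as stated, with $p=1+\log_2(mL)$. This completes the proof.

Guided modes at the frequency $\omega$ are zeros of $1/T$, so the stack
has none with $k\le c_1/a$: the resonance in (\ref{slab}) has been
expelled from this whole range. Condition (iii) is stable under small
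changes of the $(\epsilon_i,\mu_i)$, so no material has to be tuned to
$\epsilon=\mu=-1$.

In the electrostatic limit, no magnetic response is required either.
Keep only the P-polarization, with $\rho=0$, and replace (\ref{glue}) by
the condition that the lower-left entry vanishes at $w=0$. The proof is
unchanged, except that it uses only $A_1$ and $A_3$, so that (iii)
concerns the vectors $(\epsilon_i,1/\epsilon_i)$ in the plane. It is met
by the vacuum, a dielectric with $\epsilon_d>1$, and a metal with
$-\epsilon_d<\epsilon<-1$.

Between $c_1/a$ and $b/a$ the construction does not control $T$, and
guided modes may occur. If the object has Fourier components there, they
can be suppressed by putting a resistive sheet of small conductance $g$
on each face. Let $y$ be the modulus of the vacuum admittance, which is
$\kappa/\omega$ for S-polarization and $\omega/\kappa$ for
P-polarization. If an evanescent wave with unit tangential electric
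field produces a total field $E_1$ on the front face, energy balance
requires $g(|E_1|^2+|t|^2)\le2y|E_1|$. Thus $|t|\le y/g$, and the choice
$g=\exp(-c_1\ell/2a)$ gives
\begin{equation}
|T|\le y\,e^{-(\kappa-c_1/2a)\ell}
\end{equation}
for {\it every} evanescent wave. Within the controlled range, $T$ tends
to (\ref{slab}) with $|\xi|=g/2y$ as $\delta\to0$, so it stays close to
unity wherever $g|e^{\kappa\ell}|\ll y$. The lens becomes a low-pass
filter with its edge near $\kappa=c_1/2a$.

Equation (\ref{main}) is a scaling law, and I do not claim a practical
design. The value of $c_1$ given by this proof is very small, and I have
not determined its best value. The thicknesses must be computed from the
actual response of the layers, and set very precisely. The separate
limits due to absorption \cite{smith,cang} and finite bandwidth
\cite{lind} are not removed. Finally, lateral uniformity excludes
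diffraction by a surface lattice, which imposes a restriction of its
own, also at the scale of the inverse lattice spacing \cite{luo}.

In summary, I have determined, up to a constant factor, the best
resolution of a loss-free lens built from layers with
wavenumber-dependent constitutive relations. The cutoff required by
Haldane \cite{haldane} is present in every stack, but it can be pushed
to the order of the inverse microscopic length at any working distance.
The much lower logarithmic cutoff of a single slab can be avoided: once
the departure of the materials from local response is below a fixed
threshold, it can be canceled to all orders by further layers of the
same materials.

\end{document}
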